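# A Godeaux–Serre theorem for affine stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which affine stacks in characteristic $p$ agree, in a given range of degrees, with the affinization of a smooth projective variety. We realize every levelwise finite-dimensional cosimplicial algebra that is reduced in levels $0$ and $1$ and whose simplicial set of points is simply connected and rationally acyclic. No condition is placed on its Frobenius, its products or its higher operations. Finite-dimensionality of the cohomology alone does not suffice. On the way we extend the Godeaux–Serre approximation of $BG$, for Hodge and de Rham cohomology, to higher stacks.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The complex $R\Gamma(X,\mathcal O)$ of a variety $X$ is a cosimplicial commutative algebra. Its spectrum in the sense of Toën [T] is the affinization, or unipotent homotopy type, of $X$. This paper concerns the inverse problem for smooth projective $X$.

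### 1.1. Stacks as models for varieties

Over $\mathbb C$, the algebra $R\Gamma(X,\mathcal O)$ of a smooth projective variety is formal [NT]. In characteristic $p$ it carries a Frobenius, Steenrod operations, Witt vector Bocksteins and their higher analogues. The filtered circle of Moulinos–Robalo–Toën [MRT] shows that this structure matters. Its two fibres are different affine stacks with the same cohomology, and the degeneration from one to the other produces the HKR filtration.

Such phenomena are usually found on stacks and then transferred to varieties. The standard transfer is the construction of Godeaux and Serre [S], which Antieau–Bhatt–Mathew [ABM] used to show that HKR degeneration fails. It applies to classifying stacks of groups. We give a transfer for stacks with higher homotopy.

### 1.2. What is proved here

A map of complexes is an *$N$-equivalence* if its cone has no cohomology in degrees $\le N$. Two cosimplicial algebras are *$N$-equivalent* if they are joined by a zigzag of algebra maps that are $N$-equivalences.

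**Theorem 1.1** (see §5). *Let $A$ be a cosimplicial commutative $k$-algebra with every $A^n$ finite-dimensional. Assume that $A^0$ and $A^1$ are reduced, and that the simplicial set $K=\operatorname{Hom}(A^\bullet,k)$ is simply connected and rationally acyclic. Then for every $N\ge1$ there is a simply connected smooth projective variety $X$ of dimension $N+1$ such that $R\Gamma(X,\mathcal O)$ is $N$-equivalent to $A$.*

When the $A^n$ are local, the hypotheses on $A^0$, $A^1$ and $K$ say only that $A^0=A^1=k$. The homotopy group schemes of $\operatorname{Spec}A$ are in general infinite.

One might expect finite-dimensional cohomology to be enough. It is not. Let $\mathsf{Ker}$ be the kernel of Frobenius on the Witt vectors, so that $B\mathsf{Ker}$ is the graded circle of [MRT].

**Theorem 1.2** (see §6.1). *Suppose that $k$ is countable. There is a simply connected affine stack with finite-dimensional cohomology groups, whose only homotopy groups are $\pi_2=\alpha_p^3$ and $\pi_3=\mathsf{Ker}$, and whose algebra of functions is not $4$-equivalent to that of any scheme of finite type.*

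The geometric input for Theorem 1.1 holds for all differential forms.

**Theorem 1.3** (see §3.3). *Let $\mathcal X$ be a pointed, connected, truncated stack. Suppose that $\pi_1$ is a finite group scheme and that the higher $\pi_i$ are finite unipotent group schemes. For every $N$ there are a smooth projective variety $X$, an integer $r$ and a map $X\to\mathcal X\times B\mathbb G_m^r$ that induces isomorphisms on $H^i(-,\Omega^j)$ for $i,j\le N$, and on de Rham cohomology in degrees $\le N$.*

**Remark 1.4** (The method). Both constructions embed an object into a "cone" that is acyclic by Serre vanishing.

For Theorem 1.3 we use a finite analogue of the filtered group scheme of [MRT], pulled back along ample divisors. This replaces a $K(G,n)$-torsor by a $K(G'',n-1)$-torsor.

For Theorem 1.1 we must first make the homotopy groups finite, and doing so directly creates unwanted cohomology. We therefore build a model of $A$ with an action of a Borel subgroup, in which the infinitesimal part has positive weights. The unwanted cohomology can then be pushed into weights so large that it has no invariants.

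**Relation with other works.** Approximation of $BG$ in Hodge cohomology is due to [ABM]; see also [LY], and [Ba] for fundamental group schemes. Mondal–Reinecke [MR] develop unipotent homotopy theory and ask whether their formal spheres can be approximated by smooth proper schemes. Theorem 1.1 includes the additive formal spheres of dimension at least $2$. Hu–Wang [HW] pose the realization problem for $p$-adic étale homotopy types and study its rational side.

The use of acyclic cones follows the spirit of the Kan–Thurston theorem. The passage from a Borel subgroup to its Frobenius kernels is standard [J].

We do not obtain a complete classification. We leave the rational homotopy type aside, and we do not know whether every realizable torsion type has a finite-dimensional model.

**Notation.** Stacks are higher stacks for the fpqc topology, and gradings are cohomological. A complex *lies in degrees $>N$* if its cohomology does. Frobenius pullbacks are written $E^{(e)}$.

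We use the following facts from [T, §2] and [MR, §2]. The functor $\operatorname{Spec}$ is fully faithful, with $R\Gamma(\operatorname{Spec}A,\mathcal O)=A$. Affine stacks are closed under limits and include the $K(\mathbb G_a,n)$. A derived tensor product of cosimplicial algebras computes the fibre product of their spectra whenever it lies in degrees $\ge0$.

## 2. Elementary group schemes and their filtration

**Definition 2.1.** Let $E$ be a vector bundle on a stack and let $\varphi:E\to E^{(1)}$ be linear. Write $F:E\to E^{(1)}$ for the relative Frobenius of the vector group. The *elementary group scheme* attached to $(E,\varphi)$ is
$$G(E,\varphi)=\ker(F-\varphi).$$

The map $F-\varphi$ is finite and faithfully flat. Hence cohomology with coefficients in $G(E,\varphi)$ is the fibre of $R\Gamma(E)\to R\Gamma(E^{(1)})$.

Over $k$ we have $\operatorname{Hom}(G(E,\varphi),\mathbb G_a)=E^\vee$, with Frobenius $\varphi^\vee$. Over any base, the elementary group schemes are exactly the finite locally free commutative group schemes killed by Verschiebung [SGA3, VII$_A$, §7].

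For a vector bundle $\mathcal V$ on a stack $\mathcal X$, let $R\Gamma(\mathcal X,\Omega^j\otimes\mathcal V)$ be the limit of $\Gamma(S,\Omega^j_S\otimes\mathcal V)$ over the smooth affine $k$-schemes $S$ mapping to $\mathcal X$. For a smooth Artin stack it can be computed on a smooth hypercover.

**Construction 2.2.** Fix $\rho,n\ge1$ and consider the $GL_\rho$-modules
$$\Phi^{a,b}=H^b(K(\alpha_p^\rho,n),\Omega^a).$$
Let $\Phi^{a,b}_w$ be the part of weight $w$, where linear functions have weight $1$. A bundle $E$ of rank $\rho$ gives associated bundles $\Phi^{a,b}_w(E)$. For a line bundle $L$ they satisfy
$$\Phi^{a,b}_w(E\otimes L)=\Phi^{a,b}_w(E)\otimes L^{-w}.\tag{1}$$

**Lemma 2.3.**

(i) *Each $\Phi^{a,b}$ is finite-dimensional. Apart from $\Phi^{0,0}=k$, all weights are positive.*

(ii) *Let $G=G(E,\varphi)$ on $\mathcal X$, with $E$ of rank $\rho$, and let $\mathcal T\to\mathcal X$ be a $K(G,n)$-torsor. For every $N$, the cone of*
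$$R\Gamma(\mathcal X,\Omega^j\otimes\mathcal V)\to R\Gamma(\mathcal T,\Omega^j\otimes\mathcal V)$$
*has a finite filtration, natural in $\mathcal X$. Each graded piece either lies in degrees $>N$ or has the form*
$$R\Gamma\big(\mathcal X,\Omega^{j-a}\otimes\mathcal V\otimes\Phi^{a,b}_w(E)\big)[-b],\qquad 0\le a\le j,\quad 0\le b\le N,\quad w\ge1.$$

*Proof.* (i) The stack $K(\alpha_p^\rho,n)$ is the realization of a simplicial finite local complete intersection. On each term, $\wedge^a\mathbb L$ has finite-dimensional cohomology in degrees $\ge-a$. Flat descent for $\wedge^a\mathbb L$ [BMS, Theorem 3.1] gives finiteness.

Any $K(G(E,\varphi),n)$ also has a smooth presentation. It is the simplicial vector group attached by Dold–Kan to the complex $E\to E^{(1)}$, placed in homological degrees $n$ and $n-1$. Functions and forms on its terms have positive weights, apart from the constants.

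(ii) Let $S\to\mathcal X$ with $S$ smooth affine. The sheaf $\Omega^j$ on $\mathcal T_S$ is filtered with graded pieces $\Omega_S^{j-a}\otimes\Omega^a_{\mathcal T_S/S}$. It therefore suffices to filter $R\Gamma(\mathcal T_S,\Omega^a_{\mathcal T_S/S})$ functorially in $S$.

On $S\times\mathbb A^1$ put $G_t=G(E,t^{p-1}\varphi)$. Multiplication by $t$ is a $\mathbb G_m$-equivariant homomorphism $G\to G_t$. Push the torsor out along it. The result is $\mathcal T_S$ at $t=1$, and is canonically the trivial $K(G(E,0),n)$-torsor at $t=0$.

Its relative Hodge cohomology is a complex of graded $k[t]$-modules. Since $H^{n+1}(S,G)=0$, the torsor admits a trivialization. The smooth presentation above then shows that this complex has weights $\ge0$ and commutes with specialization of $t$.

By the Rees construction we obtain an exhaustive increasing filtration indexed by $w\ge0$. Its $w$-th graded piece has cohomology modules $\Phi_w^{a,b}(E)$. By (i), this piece lies in degrees $>N$ for all large $w$. Refine the finitely many remaining pieces by their Postnikov filtrations, and take the limit over $S$. ∎

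## 3. Approximating finite stacks

Let $\Sigma$ be a set of vector bundles on $\mathcal X$. A map $\mathcal X'\to\mathcal X$ is a *Hodge $N$-equivalence for $\Sigma$* if it induces an $N$-equivalence on $R\Gamma(-,\Omega^j\otimes\mathcal V)$ for all $j\le N$ and all $\mathcal V\in\Sigma$. We take $N\ge1$.

### 3.1. Lowering the degree of a torsor

**Lemma 3.1.** *Let $X$ be smooth projective of dimension $m>N$, and let $\Sigma$ be a finite set of bundles on $X$. Let $\mathcal T\to X$ be a $K(G,n)$-torsor, with $G$ elementary and $n\ge1$. Then there are elementary group schemes $G',G''$ on $X$, a $K(G'',n-1)$-torsor $\mathcal T''\to X$, and a map $\mathcal T''\to\mathcal T$ that is a $K(G',n-1)$-torsor. If $n\ge2$, this map can be chosen to be a Hodge $N$-equivalence for $\Sigma$.*

*Proof.* Write $G=G(E,\varphi)$. Let $L$ be a high power of an ample line bundle, with sections $s_0,\dots,s_m$ that have no common zero. Put
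$$G'=\prod_{i=0}^m G(E\otimes L,\ s_i^{p-1}\varphi).$$
The map $x\mapsto(s_ix)_i$ makes $E$ a subbundle of $(E\otimes L)^{m+1}$, compatibly with the maps $F-\varphi$. It gives an exact sequence $0\to G\to G'\to G''\to0$ with $G''$ elementary.

By Serre vanishing, $H^{n+1}(E\otimes L)$ and $H^n(E^{(1)}\otimes L^p)$ are zero. Thus $H^{n+1}(X,G')=0$, and the class of $\mathcal T$ lifts to $H^n(X,G'')$. The lift defines $\mathcal T''$, and $\mathcal T=\mathcal T''/K(G',n-1)$.

Suppose $n\ge2$. Apply Lemma 2.3 to $\mathcal T''\to\mathcal T$, and then to $\mathcal T\to X$. By (1), the cones in question are built from complexes in degrees $>N$ and from complexes
$$R\Gamma(X,\mathcal W\otimes L^{-w})[-b],\qquad w\ge1,\quad b\ge0.$$
Here $\mathcal W$ runs through a finite list of bundles that does not depend on $L$. For $L$ ample enough, Serre duality and Serre vanishing place all these complexes in degrees $\ge m>N$. ∎

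### 3.2. From a gerbe to a variety

The next lemma is a relative form of the argument in [S] and [ABM].

**Lemma 3.2.** *Let $\mathcal G$ be a gerbe with finite stabilizers over a smooth projective variety $X$. Suppose that there is a finite syntomic cover $f:T\to\mathcal G$ by a scheme finite over $X$. Then there are a smooth projective variety $X'$ of dimension $>N$ and a map $X'\to\mathcal G\times B\mathbb G_m$ that is a Hodge $N$-equivalence for all bundles on $\mathcal G$. Moreover $\pi_1^{\text{ét}}(X')\cong\pi_1^{\text{ét}}(\mathcal G)$.*

*Proof.* Let $\mathcal W=\mathcal O\oplus f_*\mathcal O_T$, of rank $\rho$, and let $\delta=\dim X$. Choose $m>2N+\delta+\rho$. Let $\mathcal P\to\mathcal G$ be the bundle of lines in $\mathcal W^m=\mathcal Hom(\mathcal O^m,\mathcal W)$. It is a smooth stack. By the projective bundle formula, $\mathcal O(1)$ defines a Hodge $N$-equivalence $\mathcal P\to\mathcal G\times B\mathbb G_m$.

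Stabilizers act faithfully on $\mathcal W$ and trivially on its first summand. Hence a point of $\mathcal P$ given by a surjection $\mathcal O^m\to\mathcal W$ has trivial stabilizer. The remaining points form a closed subset of codimension $m-\rho+1$.

The stack $\mathcal P$ has a finite flat cover by the projective scheme $\mathcal P_T$. By [SGA3, V, 4.1] and the norm construction, its coarse space is projective and carries a very ample line bundle $\mathcal H$ of positive degree on the fibres.

Intersect $c=\delta+\rho m-1-(m-\rho)$ general members of $|\mathcal H|$. The intersection $X'$ has dimension $m-\rho$ and avoids the points with stabilizers. It is a smooth projective scheme by Bertini.

Use the Koszul resolution of $\mathcal O_{X'}$ and the conormal sequence. They show that the cone of
$$R\Gamma(\mathcal P,\Omega^j\otimes\mathcal V)\to R\Gamma(X',\Omega^j\otimes\mathcal V)$$
is built from complexes $R\Gamma(\mathcal P,\Omega^{j'}\otimes\mathcal V\otimes\mathcal H^{-w})[b]$ with $w\ge1$ and $b\le c+j$. By Bott's formula, negative twists of forms on a projective space have cohomology only in the top degree. These complexes therefore lie in degrees at least
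$$\rho m-1-c-j=m-\delta-\rho-j>N.$$
This proves the Hodge equivalence, and it shows that $X'$ is connected.

The Čech nerve of $\mathcal P_T\to\mathcal P$ consists of equidimensional projective local complete intersections. On such a scheme of dimension $\ge3$, restriction to an ample Cartier divisor is an equivalence on finite étale covers [SGA2, XII, 3.5]. Apply this $c$ times and descend. We obtain $\pi_1(X')=\pi_1(\mathcal P)=\pi_1(\mathcal G)$. ∎

### 3.3. Towers

Let $\Gamma$ be an affine group scheme. A *tower* over $B\Gamma$ is a finite composite
$$\mathcal T_l\to\dots\to\mathcal T_0=B\Gamma$$
of torsors under stacks $K(G_i,n_i)$, where $n_i\ge1$ and $G_i$ is elementary over $B\Gamma$.

**Theorem 3.3.** *Let $\Gamma$ be finite, let $\mathcal T$ be a tower over $B\Gamma$, and let $\Sigma$ be a finite set of bundles on $B\Gamma$. There are a smooth projective variety $X$ of dimension $>N$ and a Hodge $N$-equivalence $X\to\mathcal T\times B\mathbb G_m^r$ for $\Sigma$. The group $\pi_1^{\text{ét}}(X)$ is an extension of $\Gamma(k)$ by a finite $p$-group.*

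*Proof.* We induct on the length of the tower. Length zero is Lemma 3.2.

Let $\mathcal T'\to\mathcal T$ be a $K(G(E,\varphi),n)$-torsor. Choose $X\to\mathcal T\times B\mathbb G_m^r$ for the finite set of bundles $\mathcal V\otimes\Phi^{a,b}_w(E)$, with $\mathcal V\in\Sigma$ and $a,b\le N+1$. By Lemma 2.3, applied with $N+1$, the base change
$$\mathcal T'_X\to\mathcal T'\times B\mathbb G_m^r$$
is a Hodge $N$-equivalence for $\Sigma$.

Apply Lemma 3.1 $n-1$ times to replace $\mathcal T'_X$ by a gerbe $\mathcal G$ over $X$ with elementary band. The case $n=1$ of that lemma provides a finite syntomic cover of $\mathcal G$. Lemma 3.2 now gives the required variety.

Finally, $\pi_1(\mathcal G)\to\pi_1(X)$ is surjective. Its kernel is a quotient of the component group of a stabilizer, and so is a finite $p$-group. ∎

*Proof of Theorem 1.3.* Filter each $\pi_i$, for $i\ge2$, by the images of the powers of Verschiebung. This filtration is finite and stable under $\pi_1$, and its quotients are elementary. The Postnikov tower of $\mathcal X$ therefore refines to a tower over $B\pi_1$. Apply Theorem 3.3. The de Rham statement follows from the Hodge filtration. ∎

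## 4. The cone of a finite scheme

Fix integers $c,d\ge1$. Let $H$ be the group of affine transformations of $\mathbb A^d$, and let $O=k[u_1,\dots,u_d]$. The degree filtration on $O$ is stable under $H$.

### 4.1. Construction

**Construction 4.1.** Let $A=k\oplus\mathfrak m$ be a finite-dimensional local algebra with $\mathfrak m^{c+1}=0$. Let $O^*$ be the graded dual coalgebra of $O$, with coproduct $\lambda\mapsto\sum\lambda'\otimes\lambda''$. For $w\ge0$, define $C_w(A)$ to be the quotient of $\operatorname{Sym}(\mathfrak m\otimes O^*)$ by:

- the relations $ab\otimes\lambda=\sum(a\otimes\lambda')(b\otimes\lambda'')$;
- all products of $c+1$ generators;
- all elements of degree $>w$ for the grading of $O^*$.

This is a finite truncation of the scheme of $d$-dimensional jets of $\operatorname{Spec}A$. Write $C_w(A)=k\oplus\mathfrak n_w(A)$.

The dual has a convenient description. A surjection $f:S\to S'$ of nonempty finite sets gives multiplication maps $f_*$ on $\mathfrak m^{\otimes S}$ and on $O^{\otimes S}$. Let $D(A)$ be the space of families of linear maps
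$$\phi_S:\mathfrak m^{\otimes S}\to O^{\otimes S}$$
such that $\phi_{S'}f_*=f_*\phi_S$ for every $f$, and $\phi_S=0$ for $|S|>c$.

Compatibility with bijections expresses commutativity. Compatibility with the other surjections expresses the defining relations. Consequently
$$\mathfrak n_w(A)^\vee=D(A)_{\le w},$$
where the subscript bounds the total degree of the polynomials.

The group $H$ acts on $D(A)_{\le w}$ through $O$. The coproduct of $\phi$ is given by the family $(\phi_{S\sqcup S'})$, so it is equivariant. Hence $H$ acts on the algebra $C_w(A)$.

In degree zero a family is determined by an arbitrary linear form on $\mathfrak m$, because $\mathfrak m^{c+1}=0$. We obtain an $H$-equivariant surjection $C_w(A)\to A$, with trivial action on $A$. It identifies $A$ with the degree zero part.

For a product of local algebras, apply the construction to each factor. This gives a functor with natural equivariant maps
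$$A_{\rm red}\to C_w(A)\to A\to A_{\rm red},\qquad C_w(A)=A_{\rm red}\oplus\mathfrak n_w(A).\tag{2}$$

### 4.2. Acyclicity

**Proposition 4.2.** *Let $A_1,\dots,A_s$ be algebras as above, with $s\ge1$. For all sufficiently large and divisible $w$,*
$$H^i\big(H,\ \mathfrak n_w(A_1)\otimes\dots\otimes\mathfrak n_w(A_s)\big)=0\qquad\text{for } i<d.$$

The jet schemes of a singular scheme are hard to describe. We need only the following finiteness statement, which uses the characteristic.

Let $\Lambda$ be the ring of families $g_S\in O^{\otimes S}$, for $1\le|S|\le c$, such that $f_*g_S=g_{S'}$ for all surjections $f$. It is the ring of functions on a truncated Ran space of $\mathbb A^d$. It is a graded, $H$-stable subring of $\prod_{j=1}^cO^{\otimes j}$.

**Lemma 4.3.** *The algebra $\Lambda$ is finitely generated. The $\Lambda$-modules $\prod_{j\le c}O^{\otimes j}$ and $D(A)$ are finitely generated.*

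*Proof.* Let $x$ be one of the coordinates of $\mathbb A^d$, and let $x_i\in O^{\otimes S}$ be its copy in the factor $i$. Consider the Dickson polynomials
$$P_S(z)=\prod_{a\in\mathbb F_p^S}\Big(z-\sum_{i\in S}a_ix_i\Big)^{p^{\,c-|S|}}.$$
A surjection $f:S\to S'$ induces a map $\mathbb F_p^S\to\mathbb F_p^{S'}$ with fibres of size $p^{|S|-|S'|}$. Therefore $f_*P_S=P_{S'}$, and the coefficients of these polynomials define elements of $\Lambda$.

Each $x_i$ is a root of the monic polynomial $P_S$. So $\prod_jO^{\otimes j}$ is finite over a finitely generated subring of $\Lambda$. This proves the assertions about the rings.

Multiplying each $\phi_S$ by $g_S$ preserves $D(A)$. Thus $D(A)$ is a $\Lambda$-submodule of the finite module $\bigoplus_{j\le c}\operatorname{Hom}(\mathfrak m^{\otimes j},O^{\otimes j})$. ∎

*Proof of Proposition 4.2.* We may assume that the $A_i$ are local. The quotient $\mathbf P=PGL_{d+1}/H$ is the projective space of hyperplanes in $\mathbb P^d$. An $H$-module $V$ gives an equivariant bundle $\widetilde V$ on $\mathbf P$, and
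$$R\Gamma(H,V)=R\Gamma\big(PGL_{d+1},R\Gamma(\mathbf P,\widetilde V)\big).$$
By Serre duality, it suffices to prove
$$H^i\Big(\mathbf P,\ \omega_{\mathbf P}\otimes\bigotimes_{l}\widetilde{D(A_l)}_{\le w}\Big)=0\qquad\text{for } i>0.\tag{3}$$

The affine functions on the complement of a hyperplane $\ell=0$ are the quotients $\ell'/\ell$ of linear forms. Thus the bundle attached to $O_{\le1}$ is $\mathcal O(1)^{d+1}$. The bundle $\mathcal M_j$ attached to $(O^{\otimes j})_{\le1}$ is a quotient of $j$ copies of it, and is therefore ample. The Rees algebra $\bigoplus_w(O^{\otimes j})_{\le w}$ corresponds to $\operatorname{Sym}\mathcal M_j$.

Let $Z\to\mathbf P$ be the relative Proj of the sheaf of algebras attached to $\bigoplus_w\Lambda_{\le w}\cong\Lambda[t]$. Choose $e$ such that the $e$-th Veronese subalgebra is generated in degree one. By Lemma 4.3 there is a finite surjection
$$\coprod_{j\le c}\operatorname{Proj}\operatorname{Sym}\mathcal M_j\to Z.$$
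It pulls $\mathcal O_Z(e)$ back to the ample bundle $\mathcal O(e)$. So $\mathcal O_Z(e)$ is ample on $Z$ itself, and not only relative to $\mathbf P$.

It follows that $\mathcal L=\mathcal O(e,\dots,e)$ is ample on the $s$-fold fibre power $q:Z^s\to\mathbf P$. By Lemma 4.3, the graded module
$$\bigoplus_a\ \bigotimes_l\widetilde{D(A_l)}_{\le ae}$$
is finitely generated over the Segre product that defines $Z^s$. It gives a coherent sheaf $\mathcal F$ on $Z^s$, and its $a$-th piece equals $Rq_*(\mathcal F\otimes\mathcal L^a)$ for large $a$. Now (3) is Serre vanishing for $\mathcal F\otimes q^*\omega_{\mathbf P}$. ∎

## 5. The realization theorem

Let $A$, $K$ and $N$ be as in Theorem 1.1, so that $A_{\rm red}=k^K$. Choose $c$ such that the $(c+1)$-st power of the nilradical of $A^n$ vanishes for $n\le N+2$. Dividing every $A^n$ by that power is an $N$-equivalence. We may therefore assume that Construction 4.1 applies to all the $A^n$. Put $d=2N+1$.

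### 5.1. Weights

Let $B=U\rtimes T\subset H$ be the Borel subgroup in which $T$ is the diagonal torus and $U$ consists of the substitutions
$$u_i\mapsto u_i+(\text{an affine function of }u_1,\dots,u_{i-1}).$$
From now on, *weight* refers to the cocharacter of $T$ for which $u_i$ has weight $-i$.

The algebra $C_w(A)$ has weights $\ge0$, and its weight zero part is $A$. The algebra $k[U]$ is generated in negative weights.

Let $U_r$ be the $r$-th Frobenius kernel of $U$. The cohomology of $B$ and of $U_rT$ with coefficients in $V$ is computed by the Hochschild complexes
$$(V\otimes k[U]^{\otimes\bullet})^T\qquad\text{and}\qquad(V\otimes k[U_r]^{\otimes\bullet})^T.\tag{4}$$
For an $H$-module $V$ we have $R\Gamma(H,V)=R\Gamma(B,V)$, because $H/B$ is a flag variety.

### 5.2. A model with positive weights

**Construction 5.1.** Apply $C_w$ levelwise to $A$, and call the result $C$. Using (2), set
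$$R=A\otimes_C^{\mathbb L}A_{\rm red}.$$

**Proposition 5.2.** *The algebra $R$ lies in degrees $\ge0$ and has finite-dimensional cohomology groups. Its weights are $\ge0$. Its weight zero part is $A_{\rm red}$, and its positive weight part lies in degrees $\ge1$. For suitable $w$, the map $A\to R\Gamma(H,R)$ is an $N$-equivalence.*

*Proof.* The bar construction filters $R$ with graded pieces
$$A\otimes(C/k)^{\otimes s}\otimes A_{\rm red}[s],\qquad s\ge0.$$
We have $C/k=(k^K/k)\oplus\mathfrak n_w(A)$. This complex lies in degrees $\ge2$, because $K$ is simply connected and $A^0,A^1$ are reduced. So the $s$-th piece lies in degrees $\ge s$.

The piece $s=0$ has weight zero. The weight zero part of the whole bar construction is $A\otimes_A^{\mathbb L}A_{\rm red}=A_{\rm red}$. This proves the first assertions.

The map $A\to R$ is obtained from the bar construction for $A\otimes^{\mathbb L}_{A_{\rm red}}A_{\rm red}$ by applying $A_{\rm red}\to C$. Its cone is filtered by complexes $Y_s[s]$, for $s\ge1$, and $Y_s[s]$ lies in degrees $\ge s$. The terms of $Y_s$ sit in degrees $\ge0$. Each is a sum of tensor products of a trivial module with between $1$ and $s$ of the modules $\mathfrak n_w(A^n)$.

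Only finitely many such products occur in the terms of degree $<d$ with $s\le N$. Choose $w$ so that Proposition 4.2 applies to all of them. Then for $s\le N$, the complex $R\Gamma(H,Y_s[s])$ lies in degrees $\ge d-s>N$. For $s>N$ it lies in degrees $>N$ automatically. ∎

Fix such a $w$. The affine stack
$$\mathcal S=\operatorname{Spec}R=\operatorname{Spec}A\times_{\operatorname{Spec}C}\operatorname{Spec}A_{\rm red}$$
carries an action of $H$.

### 5.3. Replacing the model by a tower

**Proposition 5.3.** *Let $\Gamma'=U_rT$ and let $W\ge0$. There are a tower $\mathcal T$ over $B\Gamma'$ and a map $[\mathcal S/\Gamma']\to\mathcal T$ over $B\Gamma'$ with the following property. Let $R'$ be the direct image of $\mathcal O_{\mathcal T}$ on $B\Gamma'$, and let $Q$ be the cone of $R'\to R$. Then $H^i(Q)$ has only weights $>W$ for $i\le N$.*

*Proof.* The homotopy groups of $K$ are finite. Let $\mathcal Z$ be the $p$-primary part of $\tau_{\le N+2}K$, viewed as a constant stack. It is built from the stacks $K(\mathbb Z/p,n)$, so it is affine. It therefore receives a map from $\operatorname{Spec}k^K$.

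Start with $\mathcal T=\mathcal Z\times B\Gamma'$. Then $Q$ lies in degrees $\ge1$ and has weights $\ge0$, and its weight zero part $Q_0$ lies in degrees $>N$. We shall keep these properties. We shall also keep the weight zero part of $R'$ equal to $k^{\mathcal Z}$. All cohomology groups of $R'$ and $Q$ are finite-dimensional.

Suppose that $Q_{v'}$ lies in degrees $>N$ for every $v'<v$, and that the lowest nonzero cohomology of $Q_v$ is in degree $n\le N$. We add a step to the tower that removes this cohomology.

*Choice of the step.* We want an elementary group scheme $G$ over $B\Gamma'$, a $K(G,n)$-torsor $\mathcal T^+\to\mathcal T$, and a lift of $[\mathcal S/\Gamma']$ to $\mathcal T^+$. The torsor and the lift together amount to a class in $H^n$ of the cone of
$$R\Gamma(\mathcal T,G)\to R\Gamma([\mathcal S/\Gamma'],G).\tag{5}$$
Such a class induces a map $M\to H^n(Q)$, where $M=\operatorname{Hom}(G,\mathbb G_a)$. We arrange that $M$ has weights $\ge v$ and that $M_v\to H^n(Q)_v$ is bijective.

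Suppose first that $n=1$. Take $M=H^1(Q)$ with its Frobenius, and let $G$ be the corresponding elementary group scheme. The cone of (5) is the fibre of
$$R\operatorname{Hom}_{\Gamma'}(M,Q)\to R\operatorname{Hom}_{\Gamma'}(M^{(1)},Q).$$
Since $Q$ lies in degrees $\ge1$, its $H^1$ consists of the equivariant maps $M\to H^1(Q)$ that commute with Frobenius. Take the identity.

Suppose now that $n\ge2$. Put $P=k[U_r]^\vee\otimes H^n(Q)_v$. This is a projective $\Gamma'$-module with weights $\ge v$. The action map $P\to H^n(Q)$ is bijective in weight $v$. Let
$$G=\ker\big(F^e:P^\vee\to P^{\vee(e)}\big),\qquad\text{so that}\qquad M=P\oplus P^{(1)}\oplus\dots\oplus P^{(e-1)}.$$
The cone of (5) is the fibre of $R\operatorname{Hom}_{\Gamma'}(P,Q)\to R\operatorname{Hom}_{\Gamma'}(P^{(e)},Q)$. By projectivity, the action map is a degree $n$ class of the first complex.

For large $e$, the modules $P^{\vee(e)}\otimes H^j(Q)$ with $j\le n$ have only negative weights. By (4) they have no cohomology. So the class lifts to the fibre.

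*Effect of the step.* Let $R^+$ and $Q^+$ be the complexes attached to $\mathcal T^+$, and let $\Delta$ be the cone of $R'\to R^+$. There is a triangle $\Delta\to Q\to Q^+$.

The Leray filtration of $\Delta$ has graded pieces $R'\otimes H^b(K(G,n),\mathcal O)[-b]$ for $b\ge n$. Thus $\Delta$ lies in degrees $\ge n$, we have $H^n(\Delta)=M$, and the map $H^n(\Delta)\to H^n(Q)$ is the one chosen above.

The algebra $\mathcal O(G)$ is generated by $M$. Hence the reduced cohomology of $K(G,n)$ has weights $\ge v$, and its weight $v$ part is $M_v[-n]$. It follows that $\Delta$ has weights $\ge v$, and that
$$\Delta_v=k^{\mathcal Z}\otimes M_v[-n].$$

The weights below $v$ are therefore unchanged. Since $H^1(\mathcal Z,k)=0$, the complex $Q^+_v$ lies in degrees $>n$. The whole of $Q^+$ still lies in degrees $\ge1$: this is clear for $n\ge2$, and for $n=1$ it holds because $H^1(\Delta)\to H^1(Q)$ is bijective.

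At most $NW$ steps treat all the weights up to $W$. ∎

### 5.4. Proof of Theorem 1.1

We make three successive choices.

1. Choose $r$ such that $p^r$ exceeds all the weights of $H^j(R)$ for $j\le N+1$, and put $\Gamma'=U_rT$. The kernel of $k[U]\to k[U_r]$ has weights $\le-p^r$. So the two complexes (4) agree for these modules, and $R\Gamma(B,R)\to R\Gamma(\Gamma',R)$ is an $N$-equivalence.

2. Let $-h$ be the lowest weight of $k[U_r]$. Apply Proposition 5.3 with $W=Nh$. By (4), the complex $R\Gamma(\Gamma',Q)$ lies in degrees $>N$.

3. Put $\Gamma=U_r\rtimes T[p^s]$. For large $s$, the groups $T$ and $T[p^s]$ have the same invariants on the finite-dimensional modules $H^j(R')\otimes k[U_r]^{\otimes i}$ with $i,j\le N+2$. Then $R\Gamma(\Gamma',R')\to R\Gamma(\Gamma,R')$ is an $N$-equivalence.

The pullback $\mathcal T_\Gamma$ of $\mathcal T$ is a tower over $B\Gamma$, and $\Gamma$ is finite and connected. Let $X$ be the variety given by Theorem 3.3. Since $R\Gamma(B\mathbb G_m,\mathcal O)=k$, we obtain $N$-equivalences
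$$A\to R\Gamma(B,R)\to R\Gamma(\Gamma',R)\leftarrow R\Gamma(\Gamma',R')\to R\Gamma(\Gamma,R')\to R\Gamma(X,\mathcal O).$$
Each is induced by a map of stacks, so each is a map of cosimplicial algebras.

The group $\pi_1^{\text{ét}}(X)$ is a finite $p$-group. Moreover $H^1(X,\mathbb Z/p)$ injects into $H^1(X,\mathcal O)=H^1(A)=0$. Hence $X$ is simply connected.

If $\dim X>N+1$, replace $X$ by a smooth hypersurface section of large degree. Restriction is an $N$-equivalence by Serre duality and Serre vanishing, and it preserves $\pi_1$. Repeat until the dimension is $N+1$. ∎

## 6. Complements

### 6.1. Finite cohomology is not enough

*Proof of Theorem 1.2.* For $a,b\in\alpha_p$, the Teichmüller vector $[ab]$ lies in $\mathsf{Ker}$. This pairing is biadditive. Indeed, $[a]+[a']-[a+a']$ has the form $Vz$, and $[b]\,Vz=V([b^p]z)=0$.

Its values generate $\mathsf{Ker}$. To see this, recall that $\mathsf{Ker}$ is Cartier dual to $\widehat{\mathbb G}_a$ through the Artin–Hasse exponential [MRT, §6.3]. The character attached to $\lambda$ sends $[ab]$ to $1+\lambda ab+\cdots$, which is trivial only when $\lambda=0$.

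Every series $f=\sum_i\epsilon_iV^i$ with $\epsilon_i\in\{0,1\}$ is an endomorphism of $\mathsf{Ker}$. It is determined by its value $f[ab]=(\epsilon_0ab,\epsilon_1ab,\dots)$.

Let $\mathcal B=K(\alpha_p^3,2)$, with tautological classes $x,y,z$. The pairing defines cup products with values in $\mathsf{Ker}$. Put
$$\kappa_f=x\cup y+f_*(x\cup z)\in H^4(\mathcal B,\mathsf{Ker}),$$
and let $\mathcal K_f$ be the fibre of $\kappa_f:\mathcal B\to K(\mathsf{Ker},4)$.

The stack $\mathcal K_f$ is affine and has the stated homotopy groups. Since $R\Gamma(B\mathsf{Ker},\mathcal O)=k\oplus k[-1]$ [MRT], the bar construction shows that $K(\mathsf{Ker},3)$ has finite-dimensional cohomology groups. By the Leray filtration, so does $\mathcal K_f$.

*There are uncountably many equivalence classes.* An equivalence $\mathcal K_f\simeq\mathcal K_g$ gives $\gamma\in\operatorname{Aut}(\alpha_p^3)=GL_3(k)$ and $u\in\operatorname{Aut}(\mathsf{Ker})$ with $\gamma^*\kappa_g=u_*\kappa_f$. We claim that $f$ and $\gamma$ determine $g$.

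If $g'$ is another solution, then $\kappa_{g'}=v_*\kappa_g$ for some automorphism $v$ of $\mathsf{Ker}$. By the Hurewicz theorem,
$$H^4\big(K(\alpha_p,2)\wedge K(\alpha_p,2),\mathsf{Ker}\big)=\operatorname{Hom}(\alpha_p\otimes\alpha_p,\mathsf{Ker}),$$
and this group is a summand of the cohomology of the product. Restricting to the factors $(x,y)$ gives $v[ab]=[ab]$, so $v=1$. Restricting to $(x,z)$ then gives $g=g'$.

The group $GL_3(k)$ is countable, so each equivalence class contains only countably many $f$.

*The classes remain distinct under $4$-equivalence.* A $4$-equivalence on $R\Gamma(-,\mathbb G_a)$ is also one for coefficients in the Witt vectors, by extensions and a limit. Taking fibres of Frobenius, it is one for coefficients in $\alpha_p$ and in $\mathsf{Ker}$. It therefore induces an equivalence on $\operatorname{Map}(-,\mathcal K_h)$ for every $h$.

By Yoneda's lemma, if $\mathcal K_f$ and $\mathcal K_g$ have $4$-equivalent algebras of functions, then they are equivalent. There are only countably many schemes of finite type over $k$, so some $\mathcal K_f$ is not realized. ∎

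### 6.2. The hypothesis in low levels

The hypothesis on $A^1$ in Theorem 1.1 cannot be dropped. The graded circle $B\mathsf{Ker}$ has the levelwise finite-dimensional model $k\oplus k[-1]$. The inclusion of $\mathsf{Ker}$ in the Witt vectors is a nonzero class in its first Witt vector cohomology group, and this class is killed by $p$. For a smooth projective variety, $H^1(X,W\mathcal O)$ is torsion-free [S]. So the graded circle is not realized, although all its suspensions $k\oplus k[-n]$, for $n\ge2$, are.
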